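\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{reduction}{Rule}
\newenvironment{claimproof}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}
\newcommand{\sd}{\mathbin{\vartriangle}}

\title{\textbf{Short proofs of the kernel bounds for $P_l$-free\\ edge modification problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge modification problem asks whether a graph can be brought into a given
class by changing at most $k$ adjacencies. Guillemot, Paul and Perez showed
that edge-deletion, edge-completion and edge-edition to cographs ($P_4$-free
graphs) have kernels with $O(k^3)$ vertices. They also showed that, unless
$NP\subseteq coNP/poly$, there is no polynomial kernel for $C_l$-free
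edge-deletion when $l\geqslant 12$, nor for $P_l$-free edge-deletion when
$l\geqslant 13$. We give short proofs of both results. Our kernel has a single
reduction rule, which removes a vertex and is the same for the three problems.
It leaves $O(k^2)$ vertices, and so also improves the $O(k^2\log k)$ bound of
Crespelle, Pellerin and Thomass\'e. Our lower bound is one direct composition
from \textsc{Vertex Cover}, which handles paths and cycles together for every
$l\geqslant 10$.
\end{abstract}

\section{Introduction}

Fix a graph $\Gamma$, and call a graph \emph{$\Gamma$-free} if none of its
induced subgraphs is isomorphic to $\Gamma$. We study the following problem
when $\Gamma$ is the path $P_l$ or the cycle $C_l$ on $l$ vertices.

\medskip
\noindent\textsc{$\Gamma$-free edge-edition}\\
\textbf{Input:} A graph $G=(V,E)$.\\
\textbf{Parameter:} A non-negative integer $k$.\\
\textbf{Question:} Is $(V,E\sd F)$ $\Gamma$-free for some set $F$ of at most
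$k$ pairs of vertices?

\medskip
\noindent
The \emph{edge-deletion} variant requires $F\subseteq E$, and the
\emph{edge-completion} variant requires $F\cap E=\emptyset$. All three are
fixed parameter tractable~\cite{Cai96}, but Kratsch and
Wahlstr\"om~\cite{KW09} found a graph $\Gamma$ for which deletion and edition
have no polynomial kernel unless $NP\subseteq coNP/poly$. Guillemot, Paul and
Perez~\cite{GPP10} then proved that both behaviours occur among paths. The
three problems have cubic vertex kernels for $P_4$, while the deletion problem
has no polynomial kernel for $P_l$ with $l\geqslant 13$, nor for $C_l$ with
$l\geqslant 12$, under the same assumption. We reprove both halves of this
result.

The cubic kernel of~\cite{GPP10} and of its journal version~\cite{GHPP13}
combines three rules based on modular decomposition with a sunflower rule. It
needs optimal solutions that preserve modules, and a termination argument,
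since one rule enlarges the graph. For edge-edition, Crespelle, Pellerin and
Thomass\'e~\cite{CPT24} reached $O(k^2\log k)$ vertices by keeping the modular
rules and adding a rule on nested approximate modules and a lemma on path
covers of trees. They expected a quadratic bound, which is still listed as open
in~\cite{LS26}. We obtain that bound for the three problems with one
vertex-removal rule (Theorem~\ref{th:kernel}). Its safeness is a check on four
vertices. Modular decomposition of the input, sunflowers and properties of
optimal solutions are not needed.

The closest earlier argument is the quadratic kernel of Dumas and
Perez~\cite{DP23} for \textsc{Trivially Perfect Editing}. They keep at least
$2k+1$ vertices at each end of a structure called a comb, find at each end a
vertex that a given solution does not touch, and edit uniformly the vertices
that distinguish these two. We borrow that idea. What is new is
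Definition~\ref{def:bracket}, a self-complementary condition which makes the
idea work for cographs and replaces separate rules for components, modules and
the two sides of a comb. Copying the least edited vertex of a set, and counting
along the cotree of a solution, both appear in~\cite{GPP10}.

The lower bounds of~\cite{GPP10} pass through an edge-bicoloring problem, its
tripartite restriction and an annotated deletion problem, and end with separate
constructions for cycles and paths. The range of $l$ was extended
in~\cite{GHPP13}, and Cai and Cai~\cite{CC15} obtained the full range
($l\geqslant 5$ for paths, $l\geqslant 4$ for cycles). They go through a
propagational satisfiability problem with three occurrences per variable and a
deletion problem with forbidden edges. Our proof
(Theorem~\ref{th:lower}) has one gadget and no chain of reductions. It works
for $l\geqslant 10$, which includes the whole range of~\cite{GPP10} but not the
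smaller values reached in~\cite{GHPP13,CC15}. The binary selection tree that we
use is from~\cite{KW09}, our implications are propagational constraints in the
sense of~\cite{CC15}, and joining distinct gadgets to each other is an idea
of~\cite{GPP10}. We join the new vertices of a gadget to \emph{everything}
outside it, so that a degree count excludes unwanted paths and cycles.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects the standard facts that we use.
Section~\ref{sec:kernel} presents the reduction rule and bounds the size of a
reduced instance. Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Graphs are finite and simple. For a graph $G=(V,E)$, we write $N(x)$ for the
neighbourhood of a vertex $x$ and $G[S]$ for the subgraph induced by $S$. Two
disjoint vertex sets are \emph{complete} (resp.\ \emph{anticomplete}) to each
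other if all (resp.\ none) of the pairs between them are edges. A vertex
\emph{distinguishes} two other vertices if it is adjacent to exactly one of
them. For a set $F$ of pairs of vertices, $G\sd F$ is the graph $(V,E\sd F)$,
and $F[S]$ is the set of pairs of $F$ contained in $S$. A vertex is
\emph{affected} by $F$ if it belongs to a pair of $F$.

\subsection{Kernelization and its lower bounds}

A \emph{kernel} for a parameterized problem is a polynomial time algorithm that
maps each instance with parameter $k$ to an equivalent instance whose size and
parameter are bounded by a function of $k$. It is \emph{polynomial} if that
function is. A reduction rule is \emph{safe} if it does not change the answer.

For lower bounds we use the general cross-composition theorem of Bodlaender,
Jansen and Kratsch. We state it with the NP-hard problem \textsc{Vertex Cover}
as the source, instances being grouped by number of vertices and by budget.

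\begin{theorem}[\cite{BJK14}]\label{th:cross}
Let $\Pi$ be a parameterized problem. Suppose that, given graphs
$G_1,\dots,G_t$ on the vertex set $\{1,\dots,n\}$ and an integer
$0\leqslant s\leqslant n$, one can compute in polynomial time an instance of
$\Pi$ whose parameter is bounded by a polynomial in $n+\log t$, and which is
positive if and only if some $G_j$ has a vertex cover of size at most $s$. Then
$\Pi$ has no polynomial kernel unless $NP\subseteq coNP/poly$.
\end{theorem}

\subsection{Cographs and cotrees}

A \emph{cograph} is a $P_4$-free graph. Note that $P_4$ is isomorphic to its
complement, that each of its vertices has a neighbour and a non-neighbour, and
that any two of its vertices are distinguished by a third. We call $F$ an
\emph{edition set} of $G$ if $G\sd F$ is a cograph. It is a \emph{deletion set}
if moreover $F\subseteq E$, and a \emph{completion set} if $F\cap E=\emptyset$.

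The vertex set of a cograph with at least two vertices splits into two
non-empty parts that are complete or anticomplete to each other~\cite{CLS81}.
Splitting recursively gives a \emph{binary cotree}, whose nodes we regard as
vertex sets. The root is $V$, the leaves are the singletons, and the two
children of an internal node partition it and are complete or anticomplete to
each other. A vertex outside a node $M$ is complete or anticomplete to $M$, as
one sees at the lowest node containing both.

\section{Quadratic kernels for cograph modification problems}\label{sec:kernel}

\subsection{A single reduction rule}

The following definition describes a set $S$ of vertices hanging from a path of
a cotree, with $d$ a vertex below that path. The vertices $u$ and $w$ hang from
its two ends, and $v$ hangs between them.

\begin{definition}\label{def:bracket}
Let $u,v,w$ be distinct vertices of $G$. The pair $\{u,w\}$ \emph{brackets} $v$
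if there are a set $S\subseteq V$ and a vertex $d\notin S$ such that:
\begin{enumerate}
\item[(i)] $G[S\cup\{d\}]$ is a cograph;
\item[(ii)] for every $x\notin S$, the set $N(x)\cap S$ is $\emptyset$, $S$ or
$N(d)\cap S$;
\item[(iii)] one of the sets $S\cap N(d)$ and $S\setminus N(d)$, denoted $A$,
contains $u$, $v$ and $w$, and every vertex of the other, denoted $B$,
distinguishes $u$ and $w$.
\end{enumerate}
The set $B$ may be empty.
\end{definition}

\begin{lemma}\label{lem:extend}
Suppose that $\{u,w\}$ brackets $v$. If $F$ is an edition (resp.\ deletion,
completion) set of $G-v$ that affects neither $u$ nor $w$, then $G$ has an
edition (resp.\ deletion, completion) set of size at most $|F|$.
\end{lemma}

\begin{proof}
Take $S,d,A,B$ as in Definition~\ref{def:bracket} and let $R=V\setminus S$.
Complementing $G$ preserves (i)--(iii) and the edition sets, and exchanges
deletion and completion. So we may assume that $A=N(d)\cap S$. By (ii), each
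vertex of $R$ is complete or anticomplete to $A$, and likewise to $B$.

If $B=\emptyset$, let $F'=F[R]$. Otherwise choose $b\in B$ minimizing
$|\{x\in R: xb\in F\}|$, and let
\[
F'=F[R]\cup\{xy: x\in R,\ y\in B,\ xb\in F\}.
\]
The choice of $b$ gives $|F'|\leqslant|F|$. For $x\in R$ and $y\in B$, the pair
$xy$ is an edge of $G$ exactly when $xb$ is. Hence if $F$ only deletes or only
adds edges, then so does $F'$.

Let $H=(G-v)\sd F$ and $H'=G\sd F'$. Then $H'[R]=H[R]$ and $H'[S]=G[S]$.
Since $u$ and $w$ are not affected, we have for all $a\in A$ and $y\in B$
\begin{equation}\label{eq:copy}
N_{H'}(a)\cap R=N_H(u)\cap R=N_H(w)\cap R,
\qquad
N_{H'}(y)\cap R=N_H(b)\cap R.
\end{equation}
Suppose for a contradiction that a set $Q$ induces a $P_4$ in $H'$.

\smallskip
\emph{Case 1: $Q$ has at most one vertex in each of $A$ and $B$.}
Replace its vertex in $B$, if any, by $b$, and its vertex in $A$, if any, by
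$u$ or $w$. When both are present, we choose between $u$ and $w$ so as to
preserve their adjacency, which is possible because $b$ distinguishes $u$ and
$w$ in $H$. By~\eqref{eq:copy} we obtain an induced $P_4$ in the cograph $H$, a
contradiction.

\smallskip
\emph{Case 2: $Q$ has two vertices in $A$ or two vertices in $B$.}
A third vertex of $Q$ distinguishes them, and by~\eqref{eq:copy} it lies in
$S$. As $Q\not\subseteq S$ by (i), exactly one vertex $x$ of $Q$ lies in $R$.
By~\eqref{eq:copy}, the set $N_{H'}(x)\cap S$ is $\emptyset$, $S$, $A$ or $B$.
It is not $\emptyset$ or $S$, because $x$ has a neighbour and a non-neighbour
in $Q$. It is not $A$, because replacing $x$ by $d$ would contradict (i). So it
is $B$, and $B\neq\emptyset$. Thus in $H$ the vertex $x$ is adjacent to $b$ and
to neither $u$ nor $w$. By symmetry, let $bw\in E$ and $bu\notin E$. If
$uw\in E$, then $x,b,w,u$ is an induced path of $H$. If $uw\notin E$, then
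$b,w,d,u$ is an induced path of $G[S\cup\{d\}]$. Both graphs are cographs, a
contradiction.
\end{proof}

\begin{reduction}\label{rule}
If a vertex $v$ is bracketed by $2k+1$ pairwise disjoint pairs, then remove $v$.
\end{reduction}

\begin{lemma}\label{lem:rule}
Rule~\ref{rule} is safe for each of the three cograph modification problems,
and a vertex to which it applies, if there is one, can be found in polynomial
time.
\end{lemma}

\begin{proof}
A solution for $G$ restricts to a solution for $G-v$. Conversely, a solution of
size at most $k$ for $G-v$ affects at most $2k$ vertices. It therefore avoids
one of the $2k+1$ pairs, and Lemma~\ref{lem:extend} applies.

To test whether $\{u,w\}$ brackets $v$, try every $d\notin\{u,v,w\}$. Start
from $S=\{u,v,w\}$ and, as long as some vertex $x\notin S$ violates (ii), add
it to $S$. This never adds $d$. Then check (i) and (iii). Suppose that some set
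$S^*$ satisfies (i)--(iii) with $d$. A vertex outside $S^*$ cannot violate (ii)
for a subset of $S^*$, so $S$ stays inside $S^*$ and inherits (i) and (iii).
Hence the test is correct. It remains to compute, for each $v$, a maximum
matching~\cite{Edm65} among the pairs that bracket $v$.
\end{proof}

\subsection{Cograph edge-deletion, edge-completion and edge-edition}

\begin{theorem}\label{th:kernel}
Cograph edge-deletion, edge-completion and edge-edition have kernels with
$O(k^2)$ vertices. For $k\geqslant 1$, the number of vertices is at most
$32k^2+10k$.
\end{theorem}

\begin{proof}
The case $k=0$ is solved by searching for an induced $P_4$, so let
$k\geqslant 1$. Apply Rule~\ref{rule} as long as possible. By
Lemma~\ref{lem:rule}, this gives in polynomial time an equivalent instance
$(G,k)$. We show that if it is positive, then $G$ has at most $32k^2+10k$
vertices. A larger instance can thus be replaced by the negative instance
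$(P_4,0)$.

Let $F$ be a solution of size at most $k$, and let $X$ be a non-empty set of at
most $2k$ vertices containing all the affected ones. In a binary cotree of
$H=G\sd F$, \emph{mark} the nodes that meet $X$. They form a rooted subtree
with $|X|$ leaves, so exactly $|X|-1$ nodes have two marked children. Let $M_0$
be one of these $2|X|-1$ leaves and branching nodes. Climb from $M_0$ as long
as the current node has an unmarked sibling. This gives a \emph{chain} of nodes
$M_0\subset M_1\subset\dots\subset M_r$, whose \emph{layers} are the unmarked
siblings $L_i=M_i\setminus M_{i-1}$. Every vertex outside $X$ lies in a layer
of some chain, namely in the highest unmarked node containing it.

\begin{claim}
The layers of a chain contain at most $8k+4$ vertices in total.
\end{claim}

\begin{claimproof}
Suppose not, and fix $d\in M_0$. No pair of $F$ meets a layer, so all the
adjacencies used below are the same in $G$ and in $H$. The layers contain
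$4k+3$ vertices that are all adjacent or all non-adjacent to $d$. List them by
non-decreasing layer index as
\[
u_1,\dots,u_{2k+1},\ v,\ w_1,\dots,w_{2k+1}.
\]
We show that every pair $\{u,w\}=\{u_q,w_q\}$ brackets $v$, so that
Rule~\ref{rule} still applies, a contradiction.

Let $u\in L_i$ and $w\in L_j$, and take
$S=L_i\cup\dots\cup L_j=M_j\setminus M_{i-1}$, which contains $v$. Condition
(i) holds because $H$ is a cograph. Each layer $L_p$ is complete or
anticomplete to $M_{p-1}$, so every vertex of $M_{i-1}$ has the same neighbours
in $S$ as $d$. Every vertex outside $M_j$ is complete or anticomplete to $S$.
This gives (ii).

For (iii), let $y\in S$ differ from $u,v,w$ in its adjacency to $d$. Then $y$
shares a layer with neither $u$ nor $w$, so $y\in L_p$ with $i<p<j$. Since
$u,d\in M_{p-1}$ and $y,d\in M_{j-1}$, we have
\[
yu\in E\iff yd\in E
\qquad\text{and}\qquad
yw\in E\iff wd\in E.
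\]
Exactly one of $yd$ and $wd$ is an edge, so $y$ distinguishes $u$ and $w$.
\end{claimproof}

There are at most $4k-1$ chains. Hence $G$ has at most
$2k+(4k-1)(8k+4)\leqslant 32k^2+10k$ vertices.
\end{proof}

\section{Kernel lower bounds for $P_l$-free and $C_l$-free edge-deletion}
\label{sec:lower}

Let $G_1,\dots,G_t$, $n$ and $s$ be as in Theorem~\ref{th:cross}. By repeating
one of the graphs, which at most doubles $t$, we may assume that $t=2^h$. We
set $k=h+s$.

\subsection{A system of implications}

Take a complete binary tree with root $\rho$ and leaves
$\lambda_1,\dots,\lambda_t$. Our \emph{variables} are the nodes of this tree
and the numbers $1,\dots,n$. We introduce the following \emph{implications},
each on three distinct variables:
\begin{itemize}
\item $x\to y\vee z$, for every internal node $x$ with children $y$ and $z$;
\item $\lambda_j\to a\vee b$, for every $j$ and every edge $ab$ of $G_j$.
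\end{itemize}
A set $T$ of variables \emph{violates} $x\to y\vee z$ if $x\in T$ and
$y,z\notin T$. It is \emph{valid} if it contains $\rho$ and violates no
implication.

\begin{lemma}\label{lem:valid}
There is a valid set of size at most $k+1$ if and only if some $G_j$ has a
vertex cover of size at most $s$.
\end{lemma}

\begin{proof}
A valid set contains the $h+1$ nodes of a path from $\rho$ to some leaf
$\lambda_j$, and therefore also a vertex cover of $G_j$. Conversely, such a
path together with a vertex cover of $G_j$ is valid.
\end{proof}

\subsection{Negative results for paths and cycles}

\begin{theorem}\label{th:lower}
Let $l\geqslant 10$ and let $\Gamma$ be $P_l$ or $C_l$. If
\textsc{$\Gamma$-free edge-deletion} has a polynomial kernel, then
$NP\subseteq coNP/poly$.
\end{theorem}

\begin{proof}
We build a graph $G$. For each variable $x$, create two vertices $x'$ and
$x''$, and join them by an edge unless $x=\rho$. For each implication
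$x\to y\vee z$, create $k+1$ \emph{gadgets}. A gadget is a set $W$ made of
$x',x'',y',y'',z',z''$ and of $l-6$ new vertices $p_1,\dots,p_{l-6}$, called
its \emph{private} vertices. Add the missing edges of the path
\[
x',\ p_1,\ x'',\ p_2,\ y',\ y'',\ p_3,\ z',\ z'',\ p_4,\ \dots,\ p_{l-6},
\]
and also the edge $p_{l-6}x'$ if $\Gamma=C_l$. Each added edge has a private
end, and we call these the \emph{private edges} of $W$. Finally, for each
gadget $W$, join its private vertices to all the vertices outside $W$. This
last step adds no edge inside any gadget. The construction takes polynomial
time.

For a set $F$ of edges of $G$, let $T_F$ be the set of variables $x$ such that
$x'x''$ is not an edge of $G-F$. Then $\rho\in T_F$ and
$|T_F|\leqslant|F|+1$.

\begin{claim}\label{cl:gadget}
If $F$ contains no private edge of a gadget $W$, then $W$ induces $\Gamma$ in
$G-F$ if and only if $T_F$ violates the implication $x\to y\vee z$ of $W$.
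\end{claim}

\begin{claimproof}
If $x\notin T_F$, then $W$ contains the triangle $x'p_1x''$. If $x\in T_F$,
then $W$ induces $\Gamma$ with one edge removed for each of $y,z$ that lies in
$T_F$.
\end{claimproof}

\begin{claim}\label{cl:local}
If all the edges of $F$ have the form $x'x''$, then every set $Q$ inducing
$\Gamma$ in $G-F$ is a gadget.
\end{claim}

\begin{claimproof}
The non-private vertices induce a graph of maximum degree at most one. So $Q$
meets the set $U$ of private vertices of some gadget $W$. Suppose that
$Q\not\subseteq W$. Then $Q\cap U$ and $Q\setminus W$ are non-empty and
complete to each other. Since $\Gamma$ has maximum degree two and no cycle of
length four, they have at most three vertices together. Hence
$|Q|\leqslant 3+|W\setminus U|=9<l$, a contradiction. Thus $Q\subseteq W$, and
both sets have $l$ vertices.
\end{claimproof}

Suppose that $|F|\leqslant k$ and that $G-F$ is $\Gamma$-free. Distinct gadgets
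share no private edge, so every implication has a gadget with no private edge
in $F$. By Claim~\ref{cl:gadget}, $T_F$ is a valid set, of size at most $k+1$.

Conversely, let $T$ be a valid set of size at most $k+1$, and let
$F=\{x'x'':x\in T\setminus\{\rho\}\}$. Then $|F|\leqslant k$ and $T_F=T$. By
Claims~\ref{cl:gadget} and~\ref{cl:local}, $G-F$ is $\Gamma$-free.

By Lemma~\ref{lem:valid}, the instance $(G,k)$ is therefore positive if and
only if some $G_j$ has a vertex cover of size at most $s$. As
$k\leqslant n+\log_2t$, Theorem~\ref{th:cross} applies.
\end{proof}

\section{Conclusion}

Theorems~\ref{th:kernel} and~\ref{th:lower} contain the cubic kernels and the
path and cycle lower bounds of~\cite{GPP10}. The first rests on one reduction
rule and the second on one gadget. We leave two questions. Do the cograph
modification problems have kernels with $o(k^2)$ vertices? Is there an equally
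short uniform construction for the values $l<10$ covered by Cai and
Cai~\cite{CC15}?

\end{document}
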